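\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\Or}{{\rm O}}
\newcommand{\Ost}{\widetilde{{\rm O}}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\moduli}{\mathcal{M}_{(r,a,\delta)}}
\newcommand{\cover}{\widetilde{\mathcal{M}}_{(r,a,\delta)}}
\newcommand{\cov}[1]{\widetilde{\mathcal{M}}_{(#1)}}

\begin{document}

\title[Moduli of marked 2-elementary $K3$ surfaces]{The birational types of the moduli spaces of marked 2-elementary $K3$ surfaces}
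\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of $K3$ surfaces with a non-symplectic involution and a marking of the invariant lattice
is rational for sixty-nine of the seventy-five deformation types.
For five types it is not unirational, and we determine its Kodaira dimension.
For the last type, that of double planes, we obtain only stable rationality.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{2-elementary $K3$ surface} is a complex $K3$ surface $X$ with an involution $\iota$ acting by $-1$ on $H^0(K_X)$.
Let $L_+$ and $L_-$ be the invariant and anti-invariant parts of $H^2(X,\Z)$.
Their discriminant groups are isomorphic to $(\Z/2\Z)^a$ for some $a$.
The rank $r$ of $L_+$, the number $a$ and the parity $\delta$ of the discriminant form make up the \textit{main invariant} $(r,a,\delta)$.
By Nikulin \cite{Ni} it takes seventy-five values and determines the deformation type.
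The moduli space $\moduli$ is an open set of the modular variety of $\Or(L_-)^+$, of dimension $20-r$ (\cite{Yo1}).

Ma \cite{Ma1} proved that every $\moduli$ is unirational.
In \cite{Ma2}, extending results of Kond\=o, Shepherd-Barron and Dolgachev--Kond\=o,
he proved that $\moduli$ is rational except possibly for $(1,1,1)$ and $(2,2,0)$.
The proof of unirationality goes through the \textit{discriminant cover}
\[
\cover=\Ost(L_-)^+\backslash\Omega^+_{L_-},
\]
where $\Ost(L_-)$ is the group of isometries acting trivially on the discriminant group and $\Omega^+_{L_-}$ is the period domain.
An open set of it is a Galois cover of $\moduli$, and parametrizes 2-elementary $K3$ surfaces with a marking of $L_+$.
Birationally, it is the moduli space of $L_+$-polarized $K3$ surfaces.
Seventy of these covers are shown to be unirational in \cite[Theorem 3.12]{Ma1}, and the other five are left open there.

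We determine exactly when the unirationality theorem holds for marked surfaces,
and we strengthen it to rationality in all such cases but one.

\begin{theorem}\label{main}
The cover $\cover$ is unirational if and only if $r+3a<40$. More precisely, the following hold.
\begin{enumerate}
\item For the sixty-nine main invariants with $r+3a<40$ and $r\geq2$, the variety $\cover$ is rational.
\item The product $\cov{1,1,1}\times\proj^6$ is rational.
\item The variety $\cov{10,10,1}$ is birational to $\mathcal{H}\times\proj^1$,
where $\mathcal{H}$ is a smooth projective ninefold with $p_g(\mathcal{H})>0$.
\item The variety $\cov{13,9,1}$ has Kodaira dimension $0$ and geometric genus $1$.
\item The varieties $\cov{12,10,1}$, $\cov{11,11,1}$ and $\cov{10,10,0}$ are of general type.
\end{enumerate}
\end{theorem}

Thus in case (1) the space $\moduli$ is birationally the quotient of a rational modular variety
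by the orthogonal group of the discriminant form.
In the cases (3)--(5) the marking destroys even unirationality.
For instance, rational plane sextics with ten \textit{ordered} nodes have a moduli space of general type,
by (5) and \cite[Theorem 4.3]{Ma1}.
Without the ordering the moduli space is rational \cite{D-K}.

One would like to remove the factor $\proj^6$ in (2).
There the cover is trivial, and this is the classical rationality problem for the moduli of plane sextics.
We do not solve it.
The stable rationality of this space is well known.

Let us say what else was known.
Part (1) follows from \cite{Ma2} when the Galois group is trivial.
It follows from \cite{Ma1} when $r\geq18$, and when $r+a=22$ and $r\geq14$.
It is asserted for $r=a$, $\delta=1$ in \cite[Remark 4.6]{Ma1},
which also observes that several of the other covers constructed there are rational.
For (4) and (5) we use the reflective modular forms of Borcherds \cite{Bo}, Yoshikawa \cite{Yo2} and Gritsenko \cite{Gr}.
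Gritsenko used these forms to find a sevenfold of Kodaira dimension $0$ and a ninefold of general type.
We shall see that they are dominated by $\cov{13,9,1}$ and $\cov{11,11,1}$.
He also announced that $\cov{10,10,0}$, the moduli space of Enriques surfaces with level $2$ structure,
is of general type (see \cite[\S2]{G-H}).
We include a proof, since we know of no published one.

The proof has four parts.
\begin{enumerate}
\item For forty-three main invariants we write $L_+$ as the sum of a hyperbolic plane and a root lattice,
and identify $\cover$ with a space of trigonal curves with labelled singularities.
Trigonal models and solvable stabilizers are used case by case in \cite{Ma2}.
The labeling allows us to treat all these cases by one argument.
\item The other cases with $r+3a<40$ are treated with plane sextics and curves on a quadric.
\item We fiber $\cov{10,10,1}$ over the moduli of marked Halphen surfaces,
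on which a cusp form of weight $10$ gives a canonical form.
\item On the last four covers we construct pluricanonical forms from modular forms.
The dimension of $\cov{12,10,1}$ is too small for the criterion of \cite{G-H-S},
and we replace that criterion by an argument with level $4$ structures.
\end{enumerate}

Section \ref{sec:prelim} contains preliminaries.
Parts (1) and (2) of Theorem \ref{main} are proved in Sections \ref{sec:elliptic} and \ref{sec:rest},
part (3) in Section \ref{sec:Halphen},
and parts (4) and (5) in Sections \ref{sec:level2} and \ref{sec:Enriques}.

We work over $\C$.
Root lattices are negative definite, $U$ is the hyperbolic plane, and $\sim$ denotes birational equivalence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rational quotients}

If an algebraic group $G$ acts on an irreducible variety $Z$,
we write $Z/G$ for a variety with function field $\C(Z)^G$.
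We use two standard tools (see \cite{Do}).
The \textit{slice method} says that if $Z\to S$ is equivariant and dominant and $Gs$ is a dense orbit in $S$,
then $Z/G\sim Z_s/G_s$.
The \textit{no-name lemma} says that if a reductive group $G$ acts generically freely on $S$
and $E$ is a $G$-linearized vector bundle of rank $k$ on $S$,
then $E/G\sim S/G\times\A^k$ and $\proj E/G\sim S/G\times\proj^{k-1}$.

The next lemma is a relative form of Miyata's theorem \cite{Mi}.

\begin{lemma}\label{solvable}
Let $G$ be connected and solvable, and let $Z\to S$ be a dominant equivariant morphism of irreducible $G$-varieties.
Assume one of the following.
\begin{enumerate}
\item[(a)] $Z\to S$ is a bundle of affine lines.
\item[(b)] $G$ acts on a projective space $\proj$, the variety $Z$ is a $G$-stable subvariety of $S\times\proj$,
and the generic fiber of $Z\to S$ is a linear subspace.
\end{enumerate}
If $S/G$ is rational, then so is $Z/G$.
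\end{lemma}

\begin{proof}
Suppose that a group $G$ acts on a polynomial ring $K[w]$ and preserves the field $K$.
Miyata's lemma \cite{Mi} states that $K(w)^G=K^G(f)$ for some $f\in K[w]$.
So $K(w)^G$ is purely transcendental over $K^G$. This proves (a).

In case (b), $G$ preserves a full flag in $\proj$.
Replace $\proj$ by the smallest member of the flag containing the image of $Z$, and remove the next smaller member.
We get an affine space with coordinates $w_1,\dots,w_N$
such that each $g^*w_i$ is an affine-linear function of $w_1,\dots,w_i$.
Let $K_i\subset\C(Z)$ be generated by $\C(S)$ and $w_1,\dots,w_i$.
These fields are $G$-stable.
Since the generic fiber is an affine subspace, $w_i$ either lies in $K_{i-1}$ or is transcendental over it.
Apply Miyata's lemma at each step of the second kind.
\end{proof}

\subsection{Period maps}

Fix an abstract lattice of main invariant $(r,a,\delta)$.
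A \textit{marking} of $(X,\iota)$ is an isometry from it to $L_+$.
By \cite[\S3.4]{Ma1}, a marked surface has a period in $\cover$,
and two marked surfaces have the same period if and only if
there is a Hodge isometry between their second cohomology groups compatible with the markings.
For an algebraic family the period map is a morphism (see the proof of \cite[Theorem 4.3]{Ma1}).

Let $Y$ be $\proj^2$, $\proj^1\times\proj^1$ or the Hirzebruch surface $\F_4$.
Let $G$ be the group of automorphisms of $Y$ acting trivially on $NS_Y$. It is connected.
Let $B\in|{-2K_Y}|$ be a reduced curve whose singularities are of types $A_1$, $D_{2n}$, $E_7$, $E_8$.
The minimal resolution of the double cover branched over $B$ is a 2-elementary $K3$ surface $(X,\iota)$
with a morphism $\pi\colon X\to Y$.

A \textit{labeling} of $B$ is an ordering of its singular points,
together with an ordering of the three branches at each $D_{2n}$-point.
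When $n\geq3$ we require the first two branches to be the mutually tangent ones.
At a $D_{2n}$-point, the three branches of the ramification curve meet the three ends of the Dynkin diagram, one each.
The diagrams $A_1$, $E_7$, $E_8$ have no symmetry.
Hence $\iota$ preserves every curve contracted by $\pi$, and a labeling numbers these curves.

The following lemma puts the recipe of \cite[\S3.4]{Ma1} in the form we need.

\begin{lemma}\label{Torelli}
Let $Z$ be a smooth connected $G$-variety parametrizing an equisingular family of pairwise distinct labelled curves $B\subset Y$,
compatibly with the action of $G$.
Let $(r,a,\delta)$ be the main invariant of one of the associated surfaces.
If $\dim Z=\dim G+20-r$, then $Z/G\sim\cover$.
\end{lemma}

\begin{proof}
Let $R$ be the lattice spanned by the contracted curves.
Since $L_+\otimes\Q=H^2(X/\iota,\Q)$, the sublattice $\pi^*NS_Y\oplus R$ has finite index in $L_+$.
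The labeling identifies it with a fixed lattice.
The family can be resolved simultaneously, locally on $Z$,
so the overlattice $L_+$ is locally constant, hence constant.
Thus all the surfaces have the same main invariant and are marked.
We get a $G$-invariant period map $Z\to\cover$.

Suppose that $B$ and $B'$ have the same period.
Take an ample class $A$ on $Y$ and a class $\rho\in R$ that is positive on all contracted curves.
For large $k$ the class $k\pi^*A+\rho$ is ample on both $X$ and $X'$.
By the Torelli theorem, the Hodge isometry compatible with the markings comes from an isomorphism $X\to X'$.
This isomorphism commutes with the involutions and respects $\pi^*NS_Y$ and the numbering of the contracted curves.
So it descends to an element of $G$ carrying $B$ to $B'$ with their labelings.

Hence the nonempty fibers of the period map are $G$-orbits.
Its image has dimension at least $\dim Z-\dim G=\dim\cover$, and the lemma follows.
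\end{proof}

\subsection{Pluricanonical forms}\label{ssec:forms}

Let $L$ be a lattice of signature $(2,n)$ with $n\geq3$, and let $\Gamma\subset\Or(L)^+$ have finite index.
Let $M_k(\Gamma)$ be the space of modular forms of weight $k$ and trivial character.
For sufficiently divisible $k$ its dimension grows like $k^n$.
Let $\xi$ be the coordinate of a tube domain model of $\Omega_L^+$.
For even $m$, a form $F\in M_{mn}(\Gamma)$ gives a $\Gamma$-invariant $m$-canonical form $F(d\xi)^m$.
We use the following facts from \cite{G-H-S}, as completed in \cite[Appendix]{Ma4} and \cite{Ma5}.

\begin{enumerate}
\item[(F1)] Suppose $-1\in\Gamma$.
The ramification divisor of $\Omega^+_L\to\Gamma\backslash\Omega^+_L$ is the union of the $v^\perp$
for which the reflection in $v$ lies in $\Gamma$. The ramification index is $2$.
The form $F(d\xi)^m$ is regular on the smooth locus of the quotient
if and only if $F$ vanishes to order at least $m$ along this divisor.
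\item[(F2)] Suppose that $\Gamma$ is neat or contains $-1$.
A boundary divisor $\Delta$ of a toroidal compactification comes from a ray in the fan at some $0$-dimensional cusp.
Let $\rho$ be the primitive generator of the ray in the lattice of translations contained in $\Gamma$.
If $F=\sum c(l)e^{2\pi i(l,\xi)}$ is the Fourier expansion of a form with trivial character, then
$\ord_\Delta F=\min\{(l,\rho)\mid c(l)\neq0\}$.
This is a positive integer if $F$ vanishes at the cusp below $\Delta$.
For $F\in M_{mn}(\Gamma)$, the order of $F(d\xi)^m$ along $\Delta$ is $\ord_\Delta F-m$.
\item[(F3)] If $n\geq9$, there is a projective toroidal compactification with canonical singularities.
\end{enumerate}

The group $\Ost(L_-)^+$ contains $-1$.
Let $v\in L_-$ be primitive of negative norm.
The reflection in $v$ lies in this group if and only if $(v,v)=-2$,
as one sees by applying it to a vector $x\in L_-^\vee$ with $(x,v)=1$.

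\section{The case $L_+\simeq U\oplus R$}\label{sec:elliptic}

In this section $R$ is a nonzero direct sum of lattices of types $A_1$, $D_4$, $D_6$, $D_8$, $E_7$, $E_8$.
We prove that $\cover$ is rational when $L_+\simeq U\oplus R$ and $R$ satisfies a numerical bound.

\subsection{Clusters on $\F_4$}

Let $\Sigma\subset\F_4$ be the negative section, $F$ a fiber, and $H=\Sigma+4F$. Then
\[
-2K_{\F_4}=\Sigma+3H,\qquad h^0(3H)=28,\qquad (-K_{\F_4}.\,3H)=18.
\]
The group $G={\rm Aut}(\F_4)$ is an extension of $\PGL_2$ by $\C^\times\ltimes\C^5$, and has dimension $9$.

An irreducible curve $C\in|3H|$ is disjoint from $\Sigma$.
To a labelled singular point $q_1$ of $C$ we attach a \textit{cluster} $q_1,q_2,\dots$ of points infinitely near to it.
Below, $e_i$ denotes the exceptional curve over $q_i$ or its strict transform.
\begin{itemize}
\item For type $A_1$, take $q_1$ alone.
\item For type $D_4$, add the points $q_2,q_3\in e_1$ on the first and second branches.
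\item For type $D_6$ (resp.\ $D_8$), add the next two (resp.\ three) infinitely near points on the first branch.
\item For type $E_7$, add the point $q_2\in e_1$ on $C$ and the point $q_3=e_1\cap e_2$.
\item For type $E_8$, take $q_1,q_2,q_3$ in the same way and add $q_4=e_2\cap e_3$.
\end{itemize}
In each case, blowing up the cluster turns the total transform of $C$ into a simple normal crossing divisor over $q_1$.

Call $q_i$ with $i\geq2$ \textit{free} unless it is one of the points $q_3,q_4$ in type $E_7$ or $E_8$.
A free point on $e_1$ does not lie on the strict transform of the fiber,
because $q_1$ is then a triple point and $(C.F)=3$.
A free point on $e_i$ with $i\geq2$ does not lie on $e_{i-1}$.
So each free point is chosen on a distinguished affine line.

Let $m_i$ be the multiplicity of the strict transform of $C$ at $q_i$.
Let $d$ be $2$ plus the number of free points, and put $c=\sum m_i(m_i+1)/2$ and $w=\sum m_i$.
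The values are as follows.
\[
\begin{array}{c|cccccc}
 & A_1 & D_4 & D_6 & D_8 & E_7 & E_8\\ \hline
(m_i) & (2) & (3,1,1) & (3,2,1) & (3,2,2,1) & (3,2,1) & (3,2,1,1)\\
d & 2 & 4 & 4 & 5 & 3 & 3\\
c & 3 & 8 & 10 & 13 & 10 & 11\\
w & 2 & 5 & 6 & 8 & 6 & 7
\end{array}
\]
Extend $d$, $c$, $w$ additively to $R$. The table shows that
\begin{equation}\label{c-d}
c(R)-d(R)={\rm rk}\,R.
\end{equation}

\subsection{Rationality}

\begin{proposition}\label{elliptic}
Let $(r,a,\delta)$ be a main invariant with $L_+\simeq U\oplus R$. If $w(R)<18$, then $\cover$ is rational.
\end{proposition}

\begin{proof}
Let $S$ be the variety of ordered collections of clusters with the shapes above, one for each summand of $R$.
We require the initial points to lie in distinct fibers and off $\Sigma$,
and the free points to lie on their distinguished affine lines.
Then $S$ is smooth and irreducible of dimension $d(R)$.
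For $s\in S$ let $Y_s\to\F_4$ be the blow-up of all the points of $s$.
Let $D_s$ be the class on $Y_s$ obtained from $3H$ by subtracting $m_i$ times the total exceptional divisor of each $q_i$.
We regard $|D_s|$ as a linear subspace of $|3H|$.

\textit{Step 1: one curve with the given singularities.}
A very general $(X,\iota)\in\moduli$ has $NS_X\simeq U\oplus R$.
So $X$ has an elliptic fibration with a section, whose reducible fibers have the types of the summands of $R$
and whose Mordell--Weil group is trivial (see \cite[\S2]{Ko1}).
The Weierstrass form presents $X$ as the minimal resolution of a double cover of $\F_4$
branched over $\Sigma+C_0$, with $C_0\in|3H|$.
The singularities of $C_0$ have the types of the summands of $R$.
The curve $C_0$ is irreducible, since there is no section of order $2$.
The invariant lattice of this double cover is a primitive sublattice of $NS_X$ of rank $r$, so it equals $NS_X$.
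Choose a labeling of $C_0$, and let $s_0\in S$ be its collection of clusters.

\textit{Step 2: the conditions are independent.}
We use the classical argument for Severi varieties.
The strict transform $C_0'\in|D_{s_0}|$ is a smooth irreducible curve, of genus $g$ say.
By adjunction,
\[
(C_0'.C_0')=2g-2+18-w(R)>2g-2.
\]
Hence $H^1(\sheaf_{C_0'}(C_0'))=0$.
As $Y_{s_0}$ is rational, $D_{s_0}$ has no higher cohomology,
and Riemann--Roch gives $\dim|D_{s_0}|=27-c(R)$.
This is the least possible value.
So it is attained on a $G$-stable open set $S^\circ\subset S$ containing $s_0$,
and the spaces $|D_s|$ form a projective bundle $Z\subset S^\circ\times|3H|$.
By \eqref{c-d},
\[
\dim Z=27-{\rm rk}\,R=\dim G+20-r.
\]

\textit{Step 3: the period map.}
Let $Z^\circ\subset Z$ be the set where the member of $|D_s|$ is smooth and irreducible
and forms a simple normal crossing divisor with the exceptional curves.
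It is open and contains $(s_0,C_0)$.
All curves $C$ in $Z^\circ$ have the same embedded resolution graph as $C_0$, hence the same singularities.
The clusters and the labeling of $C$ determine each other.
Lemma \ref{Torelli}, applied to the curves $\Sigma+C$, gives $Z/G\sim\cover$.

\textit{Step 4: the quotient.}
The group $G$ is transitive on the fibers of $\F_4$, and the stabilizer $G_0$ of a fiber $F_0$ is connected and solvable.
Let $S_0\subset S$ and $Z_0\subset Z$ be the loci where the first cluster lies over $F_0$.
By the slice method $Z/G\sim Z_0/G_0$.
A point of $S_0$ is obtained by a sequence of choices of three kinds:
a fiber other than $F_0$, a point of a chosen fiber off $\Sigma$, or a free point.
So $S_0$ is open in a $G_0$-equivariant tower of bundles of affine lines over a point.
By Lemma \ref{solvable} (a), $S_0/G_0$ is rational.
By Lemma \ref{solvable} (b), so is $Z_0/G_0$.
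\end{proof}

\begin{corollary}\label{forty-three}
The cover $\cover$ is rational for the forty-three main invariants of the lattices $U\oplus R_0\oplus A_1^m$ in the following table.
\[
\begin{array}{l|c|c|c}
R_0 & m & (r,a) & w\\ \hline
0 & 1\leq m\leq8 & (2+m,\,m) & 2m\\
D_4 & 0\leq m\leq6 & (6+m,\,2+m) & 5+2m\\
D_6 & 0\leq m\leq5 & (8+m,\,2+m) & 6+2m\\
E_7 & 0\leq m\leq5 & (9+m,\,1+m) & 6+2m\\
E_8 & 0\leq m\leq5 & (10+m,\,m) & 7+2m\\
E_8\oplus D_4 & 0\leq m\leq2 & (14+m,\,2+m) & 12+2m\\
E_8\oplus D_6 & 0\leq m\leq1 & (16+m,\,2+m) & 13+2m\\
E_8\oplus E_7 & 0 & (17,1) & 13\\
D_8 & 0 & (10,2) & 8\\
D_4^2 & 0 & (10,4) & 10\\
D_8\oplus D_4 & 0 & (14,4) & 13\\
D_4^3 & 0 & (14,6) & 15
\end{array}
\]
Here $\delta=0$ exactly when $m=0$ and all summands of $R_0$ are of type $D_4$, $D_8$ or $E_8$.
\end{corollary}

\begin{proof}
An even hyperbolic 2-elementary lattice is determined by its main invariant \cite{Ni}, and $w\leq17$ in every row.
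\end{proof}

\section{The other cases with $r+3a<40$}\label{sec:rest}

Compare Corollary \ref{forty-three} with Nikulin's table \cite[Figure 1]{Ma1}.
Twenty-seven main invariants with $r+3a<40$ remain, and fourteen of them are covered by earlier work.
\begin{itemize}
\item For the eight invariants with $r\geq18$, the cover is unirational \cite[Theorem 3.12]{Ma1}
and has dimension at most $2$. So it is rational.
\item For the four invariants with $r+a=22$ and $14\leq r\leq17$,
it is birational to a rational configuration space of points in $\proj^2$ \cite[Theorem 9.1]{Ma1}.
\item For $(2,0,0)$ and $(2,2,1)$ the discriminant form has no nontrivial isometry.
So $\cover\sim\moduli$, which is rational by \cite{Ma2}.
\end{itemize}
The thirteen others are $(r,r,1)$ with $3\leq r\leq9$, and
\[
(6,4,0),\quad(10,6,0),\quad(10,8,0),\quad(11,9,1),\quad(2,2,0),\quad(1,1,1).
\]

\subsection{Nodal branch curves}

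\begin{proposition}
The covers $\cov{r,r,1}$ with $3\leq r\leq9$, and the covers $\cov{6,4,0}$, $\cov{10,6,0}$, $\cov{10,8,0}$, are rational.
\end{proposition}

\begin{proof}
In each case we write the cover as $Z/G$,
where $Z$ is a family of linear systems over a space of ordered points $p_i\in Y$.

For $(r,r,1)$, take $r-1$ general points of $\proj^2$ and the sextics singular at them
(\cite[Proposition 4.1 and Theorem 4.3]{Ma1}).

For $(10,8,0)$, take eight general points of $\proj^2$ and the sums of two cubics through them (\cite[Theorem 5.1]{Ma1}).
The cubics form a pencil, so these sums form a plane in $|\sheaf_{\proj^2}(6)|$.

For $(6,4,0)$, take five points on a line $\ell\subset\proj^2$ and the curves $\ell+C$, where $C$ is a quintic through them.
Then $\dim Z=7+15=\dim G+14$.

For $(10,6,0)$, take two curves $F_1,F_2$ of bidegree $(1,0)$ on $\proj^1\times\proj^1$,
points $p_1,\dots,p_4\in F_1$ and $p_5,\dots,p_8\in F_2$,
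and the curves $F_1+F_2+C$, where $C$ has bidegree $(2,4)$ and passes through the eight points.
The points impose independent conditions because $H^1(\sheaf(0,4))=0$.
Then $\dim Z=10+6=\dim G+10$.

In the last two cases the general $C$ is smooth and transverse to the other components.
The fixed locus of $\iota$ consists of a curve of genus $6$ and one rational curve,
resp.\ a curve of genus $3$ and two rational curves.
On the blow-up of the nodes, the strict transforms satisfy $[C]-[\ell]=\sheaf(4)$,
resp.\ $[C]-[F_1]-[F_2]=\sheaf(0,4)$, and these classes are divisible by $4$.
By \cite[\S3.1]{Ma1} the main invariants are $(6,4,0)$ and $(10,6,0)$.
So Lemma \ref{Torelli} gives $Z/G\sim\cover$.

Now apply the slice method, fixing $p_1,p_2$ when $Y=\proj^2$ and fixing $p_1$ when $Y=\proj^1\times\proj^1$.
The stabilizer is connected and solvable.
Each further point of $\proj^2$, each coordinate of a further point of $\proj^1\times\proj^1$, and finally the curve,
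is chosen in a linear space determined by the previous choices.
Lemma \ref{solvable} (b) concludes the proof.
\end{proof}

\subsection{$\cov{11,9,1}$ and nodal cubics}

Here $L_+\simeq U\oplus A_1^9$ has $w=18$, so Proposition \ref{elliptic} does not apply.

\begin{proposition}
The cover $\cov{11,9,1}$ is rational.
\end{proposition}

\begin{proof}
Let $S$ be the space of irreducible nodal cubics with eight ordered points on them.
By \cite[Lemma 6.2 and Theorem 6.3]{Ma1}, the cover is birational to $\proj E/\PGL_3$,
where $E$ is the rank $2$ bundle on an open set of $S$ formed by the cubic forms vanishing at the eight points.
After a twist by the determinant, cubic forms are a representation of $\PGL_3$, so $E$ is linearized.
The no-name lemma gives $\cov{11,9,1}\sim S/\PGL_3\times\proj^1$.

The nodal cubics form one orbit.
The stabilizer $\mathfrak{S}_3$ acts on the smooth locus $\C^\times$ by $t\mapsto\zeta t^{\pm1}$ with $\zeta^3=1$.
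Hence $S/\PGL_3$ is birational to the quotient of the torus $(\C^\times)^8/\mu_3\simeq(\C^\times)^8$ by inversion.
In the coordinates $(t_i-1)/(t_i+1)$ the inversion is multiplication by $-1$, so the quotient is rational.
\end{proof}

\subsection{$\cov{2,2,0}$ and transvectants}

Let $V_{m,n}$ be the space of forms of bidegree $(m,n)$ in $x=(x_0,x_1)$ and $y=(y_0,y_1)$,
and let $V_m$ be the space of binary forms of degree $m$.
For even $m,n$ the group $G=\PGL_2\times\PGL_2$ acts on $V_{m,n}$.
By \cite[Theorem 4.7]{Ma1} we have $\cov{2,2,0}\sim\proj V_{4,4}/G$.
We use the double bundle method of Bogomolov--Katsylo \cite{B-K}, which was applied to other bidegrees in \cite{Ma3}.

\begin{proposition}
The cover $\cov{2,2,0}$ is rational.
\end{proposition}

\begin{proof}
Put $[x,y]=x_0y_1-x_1y_0$ and $\Omega_{x,y}=\partial_{x_0}\partial_{y_1}-\partial_{x_1}\partial_{y_0}$.
Consider the transvectants
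\[
(f,u)_{i,j}=\Omega_{x,x'}^i\,\Omega_{y,y'}^j\bigl(f(x,y)u(x',y')\bigr)\big|_{x'=x,\;y'=y}.
\]
Let $W=V_{2,2}\oplus V_{6,0}$, and define an equivariant bilinear map
\[
T\colon V_{4,4}\times W\to V_{2,4},\qquad T(f,u+v)=(f,u)_{2,1}+(f,v)_{4,0}.
\]
The three spaces have dimensions $25$, $16$ and $15$.
Put $f_0=[x,y]^4$ and $u_0=[x,y]^2$.
We claim that $T(f_0,u_0)=0$, and that $T(f_0,\cdot)$ and $T(\cdot,u_0)$ are surjective.

The map $T(f_0,\cdot)$ commutes with the diagonal $\PGL_2$.
Under this group $W=V_0\oplus V_2\oplus V_4\oplus V_6$ and $V_{2,4}=V_2\oplus V_4\oplus V_6$.
So the invariant vector $u_0$ is killed. We have
\[
(f_0,u)_{2,1}=24\,\Omega_{y,y'}\bigl([x,y]^2u(y,y')\bigr)\big|_{y'=y},\qquad
(f_0,v)_{4,0}=24\,(y\cdot\partial_x)^4v.
\]
The highest weight vectors $[x,y]x_0y_0$, $x_0^2y_0^2$, $x_0^6$ of the other three summands
are therefore sent to nonzero multiples of $[x,y]^2y_0^2$, $[x,y]x_0y_0^3$, $x_0^2y_0^4$.
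Hence $T(f_0,\cdot)$ is surjective.
Next, $T(f,u_0)=-4\,(y\cdot\partial_x)\,\Omega_{x,y}f$.
Both $\Omega_{x,y}\colon V_{4,4}\to V_{3,3}$ and $y\cdot\partial_x\colon V_{3,3}\to V_{2,4}$ are surjective,
being Clebsch--Gordan projections. This proves the claim.

Consider the locus in $\proj V_{4,4}\times\proj W$ where $T$ vanishes and both partial maps are surjective.
By the claim it is nonempty.
It projects isomorphically onto an open set of $\proj V_{4,4}$.
It is also open in the projectivization of a $G$-linearized bundle of rank $10$ over an open set of $\proj W$.

The first factor of $G$ acts generically freely on $\proj V_{6,0}$.
The second factor is ${\rm SO}_3$.
It acts freely by multiplication on the open set $\PGL_3\subset\proj V_{2,2}$,
with quotient the space of smooth conics in $\proj(S^2V_2)$.
So $G$ acts generically freely on $\proj V_{2,2}\times\proj V_{6,0}$,
over which $\proj W$ is birationally a linearized line bundle.
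The no-name lemma, used three times, gives
\[
\proj V_{4,4}/G\sim\proj^9\times\A^1\times\bigl(\proj(S^2V_2)\times\proj V_6\bigr)/\PGL_2
\sim\proj^{15}\times\proj V_6/\PGL_2.
\]
The last factor is birational to the moduli space of genus $2$ curves, which is rational \cite{Ig}.
\end{proof}

\subsection{$\cov{1,1,1}$ and plane sextics}

\begin{proposition}
The variety $\cov{1,1,1}\times\proj^6$ is rational.
\end{proposition}

\begin{proof}
Let $G=\PGL_3$ and $P=|\sheaf_{\proj^2}(6)|$, so that $\cov{1,1,1}\sim P/G$.
Let $N\subset G$ be the normalizer of the diagonal torus.
The action on $P$ is generically free.
So the generic fiber of $(P\times G/N)/G\to P/G$ is the variety of maximal tori of a form of $G$ over $\C(P)^G$.
This variety is rational over the ground field \cite{B-S}.
Therefore $P/G\times\proj^6\sim P/N$.

The chart of $P$ where the coefficient of $x^2y^2z^2$ equals $1$ is a linear representation of $N$ of dimension $27$.
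The six permutations of $x^3y^2z$ span a summand $V$ isomorphic to the space of $3\times3$ matrices with zero diagonal.
The group $N$ acts generically freely on $V$, so $P/N\sim V/N\times\A^{21}$.
Diagonalizing the first of two matrices shows that $V/N\times\A^6$
is birational to the space of pairs of $3\times3$ matrices modulo conjugation.
This space is rational by Formanek \cite{Fo}.
\end{proof}

This completes the proof of parts (1) and (2) of Theorem \ref{main}.

\section{The case $(10,10,1)$}\label{sec:Halphen}

Let $\mathbb{H}$ be the upper half plane, and let $\mathcal{H}$ be a smooth projective model of
\[
(\Gamma_0(2)\ltimes\Z^{16})\backslash(\mathbb{H}\times\C^8).
\]
This quotient parametrizes isomorphism classes of tuples $(E,\epsilon,u_1,\dots,u_8)$,
where $E$ is an elliptic curve, $\epsilon\in{\rm Pic}^0E$ has order $2$, and $u_i\in{\rm Pic}^0E$.
We use the classical construction of Halphen pencils of index $2$.

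\begin{proposition}
We have $\cov{10,10,1}\sim\mathcal{H}\times\proj^1$ and $p_g(\mathcal{H})>0$.
\end{proposition}

\begin{proof}
Let $\Lambda=\langle h,e_1,\dots,e_9\rangle$ be the Picard lattice of a blow-up of $\proj^2$ at nine points.
Put $k=3h-\sum e_i$, $\alpha_i=e_i-e_{i+1}$ for $i\leq7$, and $\alpha_8=h-e_1-e_2-e_3$.
Then $\alpha_1,\dots,\alpha_8,k,e_9$ is a basis of $\Lambda$.
Given a general tuple, define $\phi\colon\Lambda\to{\rm Pic}\,E$ by
\[
\phi(\alpha_i)=u_i,\qquad\phi(k)=\epsilon,\qquad\phi(e_9)=\sheaf_E(0).
\]
The bundle $\phi(h)$ has degree $3$ and embeds $E$ in $\proj^2$.
We have $\phi(e_i)=\sheaf_E(p_i)$ for nine distinct points $p_i$.
Let $Y$ be their blow-up.
The strict transform of $E$ is anticanonical, with normal bundle $\epsilon$.

The sequence $0\to\sheaf_Y\to\sheaf_Y(E)\to\epsilon\to0$ gives $h^0(-K_Y)=1$ and $h^1(-K_Y)=0$.
The sequence $0\to\sheaf_Y(E)\to\sheaf_Y(2E)\to\sheaf_E\to0$ then shows that $|{-2K_Y}|$ is a pencil without base points.
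Its general member is smooth and transverse to the exceptional curves.
It is also connected, because $h^1(2K_Y)=h^1(-K_Y)=0$.
So its image in $\proj^2$ is an irreducible sextic whose singularities are nodes at $p_1,\dots,p_9$.
Such a sextic has main invariant $(10,10,1)$ (\cite[\S4.1]{Ma1}).

Let $S\subset(\proj^2)^9$ be the irreducible locus of configurations obtained in this way, for all choices of coordinates.
As $E$ is the only cubic through the $p_i$, the configuration determines the tuple.
Hence $S/\PGL_3\sim\mathcal{H}$ and $\dim S=17$.
The pencils form the projectivization $Z$ of a linearized rank $2$ bundle on an open set of $S$, and $\dim Z=8+10$.
Lemma \ref{Torelli} and the no-name lemma give
$\cov{10,10,1}\sim Z/\PGL_3\sim\mathcal{H}\times\proj^1$.

Let $\eta$ be the Dedekind function and $E_2$ the Eisenstein series of weight $2$. Then
\[
f(\tau)=\eta(\tau)^8\eta(2\tau)^8\bigl(2E_2(2\tau)-E_2(\tau)\bigr)
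\]
is a nonzero cusp form of weight $10$ for $\Gamma_0(2)$.
So the form $f(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_8$ on $\mathbb{H}\times\C^8$ is invariant.
The square of its $L^2$-norm on the quotient is a constant times the Petersson product $\langle f,f\rangle$, hence finite.
A square integrable holomorphic form of top degree on a Zariski open set extends to any smooth compactification.
Thus $p_g(\mathcal{H})>0$.
\end{proof}

This proves part (3) of Theorem \ref{main}.
In particular $\cov{10,10,1}$ has Kodaira dimension $-\infty$, but it is not rationally connected.

\section{The case $r+a=22$, $11\leq r\leq13$}\label{sec:level2}

Put $n=20-r$ and $I_n=\langle1\rangle^2\oplus\langle-1\rangle^n$.
Then $L_-\simeq I_n(2)$, and $\Ost(L_-)^+$ is the principal congruence subgroup $\Gamma_n(2)\subset\Or(I_n)^+$.
By Section \ref{ssec:forms}, its ramification divisor is the reduced divisor
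\[
\mathcal{D}_n=\sum v^\perp,\qquad\pm v\in I_n,\quad(v,v)=-1.
\]

\subsection{A reflective form}

Let $I_n^0\simeq U^2\oplus D_{n-2}$ be the even sublattice of $I_n$.

\begin{theorem}[{\cite[Theorem 3.2]{Gr}}; see also \cite{Bo}, \cite{Yo2}]\label{tower}
For $7\leq n\leq10$ there is a modular form $\Psi_n\in M_{14-n}(\Ost(I_n^0)^+)$ with divisor $\mathcal{D}_n$.
It is a cusp form if $n\leq9$.
\end{theorem}

In \cite{Gr} the divisor is described by the vectors $2v\in I_n^0$,
which are the vectors of norm $-4$ and divisibility $2$.

\begin{lemma}\label{character}
The form $\Psi_n$ is modular for $\Gamma_n(2)$ with character $\det$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{n+2}$ be the standard basis of $I_n$, and put $w=\sum e_i$.
The discriminant group of $I_n^0$ has order $4$.
An isometry of $I_n$ fixes the two classes contained in $I_n$, and fixes or swaps the two classes in $w/2+I_n$.
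This defines a character $\chi\colon\Or(I_n)^+\to\{\pm1\}$ with kernel $\Ost(I_n^0)^+$.

The reflection $\sigma$ in a basis vector of norm $-1$ has $\chi(\sigma)=-1$.
The quotient $\sigma^*\Psi_n/\Psi_n$ is holomorphic of weight $0$, hence constant by the Koecher principle.
The constant is $-1$, since $\Psi_n$ vanishes simply on the mirror.
So $\Psi_n$ has character $\chi$.

Now let $\gamma=1+2A\in\Gamma_n(2)$.
Then $\chi(\gamma)=1$ if and only if $Aw\in I_n^0$, that is, if and only if $(Aw,w)$ is even.
Since $\gamma$ is an isometry, $(Ae_i,e_j)+(Ae_j,e_i)$ is even for all $i,j$.
Hence $(Aw,w)\equiv{\rm tr}\,A\pmod2$.
As $\det\gamma\equiv1+2\,{\rm tr}\,A\pmod4$, we get $\chi(\gamma)=\det\gamma$.
\end{proof}

For odd $n$, the proof shows that $\Gamma_n(2)\subset\pm\widetilde{{\rm SO}}(I_n^0)^+$.
So for $n=7,9$ our covers dominate the two varieties of \cite[Theorem 2.2]{Gr} mentioned in the Introduction.

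\subsection{$\cov{13,9,1}$}

\begin{proposition}
All plurigenera of $\cov{13,9,1}$ are equal to $1$.
\end{proposition}

\begin{proof}
We argue as in \cite[Theorem 1.5]{Gr}.
The form $\Psi_7$ is a cusp form of weight $7=n$ and character $\det$.
By Freitag's criterion (see \cite[\S1]{Gr}), $\Psi_7\,d\xi$ extends to a canonical form on every smooth projective model.
Conversely, an $m$-canonical form is $F(d\xi)^m$ for a modular form $F$ of weight $7m$ with ${\rm div}\,F\geq m\mathcal{D}_7$.
Then $F/\Psi_7^m$ is holomorphic of weight $0$, hence constant.
\end{proof}

\subsection{$\cov{12,10,1}$ and $\cov{11,11,1}$}

For $n=8$ we cannot use (F3). The following argument replaces it, and works for $n=9$ as well.

\begin{proposition}
The covers $\cov{12,10,1}$ and $\cov{11,11,1}$ are of general type.
\end{proposition}

\begin{proof}
Let $n=8$ or $9$, and put $\Gamma=\Gamma_n(2)$ and $\Gamma'=\Gamma_n(4)$.
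The group $\Gamma'$ is neat.
The square of every element of $\Gamma$ lies in $\Gamma'$,
so $K=\Gamma/{\pm\Gamma'}$ is an elementary abelian $2$-group.
Choosing $\Gamma$-admissible fans, we obtain a smooth projective toroidal compactification $\overline{X}$
of $\Gamma'\backslash\Omega^+_{I_n}$ on which $K$ acts \cite{AMRT}.
The quotient $\overline{X}/K$ is a projective model of the cover.

\textit{Step 1: $\overline{X}/K$ has canonical singularities.}
Locally it is the quotient of $\C^n$ by a group of diagonal matrices with entries $\pm1$.
First divide by the reflections in this group.
We get $\C^n$ again, with a group of diagonal sign changes that contains no reflection.
Every nontrivial element of it has at least two eigenvalues $-1$, so the Reid--Tai criterion applies.

\textit{Step 2: $\ord_\Delta\Psi_n\geq2$ for every boundary divisor $\Delta\subset\overline{X}$.}
Let $z\in I_n$ be a primitive isotropic vector.
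Choose $z'\in I_n$ with $(z,z')=1$, and let $M$ be the orthogonal complement of $\langle z,z'\rangle$.
The lattice $M$ is unimodular.
The translations at the cusp $z$ are the maps $t_v$, $v\in M\otimes\Q$, given by
\[
t_v(z)=z,\qquad t_v(z')=z'+v-\tfrac12(v,v)z,\qquad t_v(x)=x-(x,v)z\quad(x\in M).
\]
So $t_v\in\Gamma$ if and only if $v\in2M$, and $t_v\in\Gamma'$ if and only if $v\in4M$.
As $\det t_v=1$, Lemma \ref{character} shows that the Fourier expansion of $\Psi_n$ is supported on $\frac12M$.
The generator of the ray defining $\Delta$ lies in $4M$.
By (F2) the order $\ord_\Delta\Psi_n$ is even, and it is positive because $\Psi_n$ is a cusp form.

\textit{Step 3: pluricanonical forms.}
Let $m$ be even and $P\in M_{(2n-14)m}(\Gamma)$.
Then $\Psi_n^mP$ has weight $mn$, and $\omega=\Psi_n^mP\,(d\xi)^m$ is a $K$-invariant $m$-canonical form.
By Step 2 and (F2), $\omega$ vanishes to order at least $m$ along every boundary divisor of $\overline{X}$.
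By (F1) and Theorem \ref{tower}, it also vanishes to order at least $m$
along every other ramification divisor of $\overline{X}\to\overline{X}/K$.
The inertia group of a divisor is cyclic, so all ramification indices are at most $2$.
Hence $\omega$ descends to a regular form on the smooth locus of $\overline{X}/K$.
By Step 1 it extends to a resolution.
Since $2n-14>0$, the dimension of the space of such forms grows like $m^n$.
\end{proof}

\section{The case $(10,10,0)$}\label{sec:Enriques}

Here $L_-$ is the lattice $N=U\oplus U(2)\oplus E_8(2)$. Put $\Gamma=\Ost(N)^+$.
Borcherds \cite{Bo} constructed a modular form $\Phi$ of weight $4$ for $\Or(N)^+$, with a character of finite order,
whose divisor is the sum of the $v^\perp$ with $(v,v)=-2$.
This is the ramification divisor of $\Gamma$, but $\Phi$ is not a cusp form.
We obtain the vanishing at the boundary from the odd unimodular overlattices of $N$.
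Weight $4$ forms of this kind were used by Kond\=o \cite{Ko2}.

Let $D=N^\vee/N\simeq\F_2^{10}$.
It carries the quadratic form $q(x)=(x,x)\bmod2$, with polar form $b(x,y)=2(x,y)\bmod2$.
By Witt's theorem, $\Or(D,q)$ has two orbits on $D\setminus\{0\}$, of sizes $527$ and $496$.
Let $\mathcal{V}$ be the set of $5$-dimensional subspaces $V\subset D$ with $b|_V=0$ and $q|_V\neq0$.
Put $\nu=|\mathcal{V}|>0$.

For $V\in\mathcal{V}$, the inverse image $\Lambda_V\subset N^\vee$ is odd and unimodular, so $\Lambda_V\simeq I_{10}$.
Let $\Psi_V$ be the form $\Psi_{10}$ of Theorem \ref{tower} for this lattice.
The even sublattice of $\Lambda_V$ contains $N$, so its discriminant group is a subquotient of $D$,
on which $\Gamma$ acts trivially.
Hence $\Psi_V\in M_4(\Gamma)$.

\begin{lemma}\label{count}
At each cusp, at least $25\nu/31$ of the forms $\Psi_V$ vanish.
\end{lemma}

\begin{proof}
Every $0$-dimensional cusp lies in the closure of a $1$-dimensional one.
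So it suffices to consider the cusp of an isotropic plane $J\subset N\otimes\Q$.
The image $W\subset D$ of $N^\vee\cap J^\perp$ has codimension at most $2$.

Suppose that $q$ is nonzero on $V\cap W$.
Then $(\Lambda_V\cap J^\perp)/(\Lambda_V\cap J)$ is an odd negative definite unimodular lattice of rank $8$,
so it is $\langle-1\rangle^8$.
Thus $\Lambda_V$ contains a vector $v$ of norm $-1$ orthogonal to $J$.
The form $\Psi_V$ vanishes on $v^\perp$, and hence at the cusp, which lies in the closure of $v^\perp$.

Otherwise the nonzero linear form $q|_V$ vanishes on $V\cap W$. Then
\begin{equation}\label{bad}
q|_V=b(z,\cdot)|_V
\end{equation}
for one of the nonzero vectors $z$ orthogonal to $W$, and there are at most three such vectors.
For fixed $V$, the solutions $z\in D$ of \eqref{bad} form a coset of $V$, so there are $32$ of them.
For fixed $z\ne0$, the number of $V$ satisfying \eqref{bad} depends only on the orbit of $z$.
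By double counting it is at most $32\nu/496=2\nu/31$.
So at most $6\nu/31$ of the forms fail to vanish at the cusp.
\end{proof}

\begin{proposition}
The cover $\cov{10,10,0}$ is of general type.
\end{proposition}

\begin{proof}
Take a toroidal compactification as in (F3).
The product $\Theta=\prod_{V}\Psi_V$ has weight $4\nu$.
By Lemma \ref{count} and (F2), it has order at least $25\nu/31$ along every boundary divisor.
Let $m=4\nu l$, where $l$ is so divisible that $\Phi^m$ has trivial character.
Then $\Theta^{5l}$ has weight $5m$, and its order along every boundary divisor is at least $125\nu l/31>m$.

For $P\in M_m(\Gamma)$, the form $F=\Phi^m\Theta^{5l}P$ has weight $10m$.
It vanishes to order at least $m$ along the ramification divisor and along the boundary.
By (F1)--(F3), $F(d\xi)^m$ extends to a smooth projective model.
The dimension of the space of such forms grows like $m^{10}$.
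\end{proof}

This completes the proof of parts (4) and (5) of Theorem \ref{main}.
The five main invariants in parts (3)--(5) are exactly those with $r+3a\geq40$ in Nikulin's table,
so the first assertion of the theorem follows as well.

\end{document}
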